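\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\av}[1]{\left\|#1\right\|_{\rm av}}

\begin{document}

\title{Universal Dynamic Scaling and Contact Dynamics in Quenched Fermi Gases at Any Density and Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After a quench to unitarity, the momentum distribution of a quantum gas is expected to evolve self-similarly. Existing derivations assume a scale-invariant initial state, truncate the virial expansion, or treat pairs of atoms as independent. We prove the scaling law for the full many-body dynamics of the three-dimensional spin-$1/2$ Fermi gas with zero-range interactions. The initial state needs only bounded and smooth few-body correlations, so the ideal gas is covered at every density, polarization and temperature. At short times, the occupation of any window $k\sim t^{-1/2}$ is given by $\mathcal G\,t^3f(k\sqrt t,\sqrt t/a)$. Here $\mathcal G$ is the initial pair density at zero separation, $a$ is the scattering length and $f$ is explicit. The error per atom is bounded uniformly in the particle number, so the thermodynamic limit may be taken first. The theorem yields the exponents $(\alpha,\beta)=(3,1/2)$ at unitarity, the exponents $(2,1/2)$ at weak attraction, and the crossover between them. It also establishes the linear growth of the Contact read from the tail of the scaling window.
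\end{abstract}

\maketitle

\section{Introduction}

A Feshbach resonance allows the interaction in an atomic gas to be switched on faster than the atoms can respond. Such quenches to unitarity have been realized with bosons~\cite{Makotyn,Eigen} and with fermions~\cite{Dyke,Yi}. Since the coupling is not small, the subsequent evolution is usually calculated from few-body models, variational states~\cite{Sykes,Corson}, or low orders of the virial expansion~\cite{Sun}. Statements about the exact dynamics at finite density are scarce.

One candidate for such a statement is dynamic scaling, which has been seen in several quenched gases~\cite{Prufer,Erne,Glidden}. For the momentum distribution it reads
\begin{equation}
n({\bf k},t)=\tilde t^{\,\alpha}\,n(\tilde t^{\,\beta}{\bf k},t_0),\qquad \tilde t=t/t_0 .
\label{scaling}
\end{equation}
Cui, Zhou and Sun~\cite{Cui} obtained Eq.~(\ref{scaling}) with $\beta=1/\gamma$ and $\alpha=2d/\gamma$ in $d$ dimensions. They assumed that the Hamiltonian is homogeneous of degree $\gamma$ and that the weights of the initial density matrix are homogeneous too. The second assumption cannot hold at finite density. A homogeneous weight function is not normalizable, and for $\alpha>d\beta$ Eq.~(\ref{scaling}) makes the number of atoms at ${\bf k}\neq0$ grow without bound. The law can therefore hold only asymptotically. For a gas, Ref.~\cite{Cui} supported this numerically at second order in the fugacity.

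Qi, Shi and Zhai~\cite{Qi} derived the early growth of the Contact from the two-body equation. Most recently, Sharell and Enss~\cite{Sharell} solved that equation for quenches and power-law drives, modelled the medium by a decay time, and found agreement with the Fermi-gas data of Ref.~\cite{Yi}. None of these works bounds the effect of the other atoms on a pair. The closest rigorous result that we know concerns the formation of correlations in a repulsive Bose gas in the Gross--Pitaevskii limit~\cite{EMS}. Lieb--Robinson bounds for continuum fermions require a smeared interaction~\cite{LR}.

In this paper we prove dynamic scaling for the zero-range Fermi gas with no scale invariance of the initial state and no expansion in the fugacity or the coupling. The scaling function is the known two-body one. The new result is that the exact many-body evolution obeys it, with an error bound that survives the thermodynamic limit, even at zero temperature. The one substantial input is Goto's recent proof that this gas is stable~\cite{Goto}. We then apply the theorem to the ideal gas, to finite scattering lengths and to the Contact.

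\section{Universal dynamic scaling}

We set $\hbar=m=k_B=1$. For $t>0$, spin-$1/2$ fermions move in $\mathbb R^3$, and the wave function behaves as $1/r-1/a$ when two atoms of opposite spin are at a small distance $r$. The Hamiltonian $\hat H$ is the Friedrichs realization of this Bethe--Peierls condition (see the appendix). Let $N$ be the mean particle number, and normalize the momentum distribution by $\int d^3k\,n_\sigma({\bf k},t)/(2\pi)^3=N_\sigma$.

We call the initial density matrix \emph{regular at the momentum scale} $\Lambda$ if
\begin{equation}
\int d^3x\,\langle \hat O^\dagger\hat O\rangle_0\le N\Lambda^{3(j-1)+2|\mu|},\qquad
\hat O=\prod_{i=1}^{j}\partial^{\mu_i}\hat\psi_{\sigma_i}({\bf x}+{\bf y}_i),
\label{reg}
\end{equation}
for $j=1,2,3$, all spins, all shifts ${\bf y}_i$, and all derivatives of total order $|\mu|\le4$. Its pair density at zero separation is
\begin{equation}
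\mathcal G=\int d^3x\,\langle\hat\psi^\dagger_\uparrow\hat\psi^\dagger_\downarrow\hat\psi_\downarrow\hat\psi_\uparrow({\bf x})\rangle_0\le N\Lambda^3 .
\end{equation}
The scaling function is defined by $t^3f(k\sqrt t,\sqrt t/a)=|\hat g_t(k)|^2$, where
\begin{equation}
\hat g_t(k)=4\pi i\int_0^t ds\,e^{-ik^2(t-s)}\xi(s),\qquad
\xi(s)=a\left[e^{is/a^2}{\rm erfc}\big(-\sqrt{is}/a\big)-1\right].
\label{g}
\end{equation}
A \emph{window} is a smooth real function $\phi({\bf q})$ that vanishes near ${\bf q}=0$ and is constant outside some ball. The constant need not be zero, so a window may contain the whole high-momentum tail.

\textit{Theorem.} For each window $\phi$ there is a constant $C_\phi$ with the following property. If the initial state is regular at the scale $\Lambda$, if $1/a\le\Lambda$, and if $0<\Lambda^2t\le1$, then for either spin
\begin{equation}
\left|\left[\int\!\frac{d^3k}{(2\pi)^3}\,\phi^2(\sqrt t\,{\bf k})\,n_\sigma({\bf k},t)\right]^{1/2}
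-\left[\mathcal G\,t^{3/2}\!\int\!\frac{d^3q}{(2\pi)^3}\,\phi^2({\bf q})\,f\Big(q,\frac{\sqrt t}{a}\Big)\right]^{1/2}\right|
\le C_\phi\sqrt N\,(\Lambda^2t)^{4/5}.
\label{main}
\end{equation}
The constant does not depend on $N$, $a$, $\Lambda$, $t$ or the state.

At unitarity the second bracket contributes a term of order $t^{3/4}$, which dominates the error $t^{4/5}$. The proof is given in the appendix, and its mechanism is as follows. Put $\Lambda=1$ and sort the atoms by their number of neighbors within a distance $\ell$. Initially, the fraction with two or more neighbors is $O(\ell^8)$, where a factor $\ell^2$ comes from the Pauli principle. Stability and energy conservation keep this fraction of order $\ell^8+t^2/\ell^2$. They also imply that isolated atoms and pairs evolve as in vacuum, up to an error $\sqrt N\,t/\ell$ in amplitude. The choice $\ell=t^{1/5}$ balances the errors. The main difficulty is that the kinetic energy is infinite in the presence of a $k^{-4}$ tail, so all currents must be bounded by the total energy.

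\textit{Two-body system.} The function $g_t({\bf r})$, with Fourier transform $\hat g_t$, is the wave radiated by a pair whose initial relative wave function equals one. It is known from Refs.~\cite{Cui,Sharell}. At unitarity $\xi(s)=2\sqrt{is/\pi}$, and an integration by parts gives
\begin{equation}
f(q,0)=\frac{64\pi}{q^4}\left|1-\frac{e^{-iq^2}}{q}\int_0^q e^{iu^2}du\right|^2 .
\label{f0}
\end{equation}
According to the theorem, the rest of the gas enters at leading order only through the factor $\mathcal G$.

\textit{Many-body system.} Consider an ideal gas at temperature $T\ge0$, with densities $\bar n_\uparrow,\bar n_\downarrow>0$, total density $\bar n$, and Fermi functions $n^0_\sigma({\bf p})$. Let $0\le\chi_V\le1$ be a smooth function that cuts out a cube of volume $V$, with a boundary layer of thickness $\bar n^{-1/3}$. We take the Gaussian state with one-body density matrices $\chi_Vn^0_\sigma({\bf p})\chi_V$.

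By Wick's theorem $\langle\hat O^\dagger\hat O\rangle_0$ is a Gram determinant, so it is at most the product of its diagonal entries. These are controlled by the moments of $n^0_\sigma$. Hence, for all large $V$, the hypotheses hold with $\Lambda$ a fixed multiple of $\max(\bar n^{1/3},\sqrt T,1/a)$. Moreover $\mathcal G/V\to\bar n_\uparrow\bar n_\downarrow$. Multiplying Eq.~(\ref{main}) by the sum of the two square roots gives
\begin{equation}
\limsup_{V\to\infty}\left|\int\frac{d^3q}{(2\pi)^3}\,\phi^2({\bf q})
\left[\frac{n_\sigma({\bf q}/\sqrt t,t)}{V\,t^3}-\bar n_\uparrow\bar n_\downarrow\,f\Big(q,\frac{\sqrt t}{a}\Big)\right]\right|
\le C'_\phi\,\bar n\Lambda^3(\Lambda^2t)^{1/20}.
\label{thermo}
\end{equation}
At unitarity this is Eq.~(\ref{scaling}) with $\alpha=3$ and $\beta=1/2$, as $t\to0$ in the infinite gas. The amplitude does not depend on the temperature.

The order of limits is important. At fixed $t$ the number of excited pairs is proportional to $V$. Equation~(\ref{thermo}) therefore cannot be obtained by approximating the many-body wave function with one excited pair.

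\textit{Broken scaling symmetry.} Condition (\ref{reg}) remains true when $\Lambda$ is increased, so every fixed $a\ne0$ is covered. Since $\sqrt t/a\to0$, the exponents $(3,1/2)$ and the function (\ref{f0}) govern the earliest times throughout the BEC--BCS crossover.

For $a<0$ the bound is uniform in $a$, so the ratio $\sqrt t/a$ may be held at any negative value. When it tends to $-\infty$, the ratio $\xi(s)/a$ stays bounded and tends to $-1$ at each fixed $s/t>0$. In bounded windows the theorem then gives
\begin{equation}
\frac{n_\sigma({\bf k},t)}{V}\simeq32\pi^2a^2\,\bar n_\uparrow\bar n_\downarrow\,\frac{1-\cos k^2t}{k^4},
\qquad (\Lambda^2t)^{11/10}\ll(\Lambda a)^2\ll\Lambda^2t .
\end{equation}
The first inequality makes the error in Eq.~(\ref{main}) negligible. This is Eq.~(\ref{scaling}) with $\alpha=2$ and $\beta=1/2$. In Ref.~\cite{Cui} these exponents came from perturbation theory and lay outside the theorem. Here both sets of exponents are limits of one estimate.

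\section{Contact dynamics}

The Contact is the coefficient of the $k^{-4}$ tail~\cite{Tan}. A tail $\mathcal C/k^4$ puts $\mathcal C/(2\pi^2k)$ atoms above the momentum $k$. We therefore define the Contact measured at $k=q/\sqrt t$, with $q\ge1$, by
\begin{equation}
\mathcal C_q(t)=2\pi^2k\int_{|{\bf k}'|>k}\frac{d^3k'}{(2\pi)^3}\,n_\sigma({\bf k}',t).
\end{equation}
The sharp cutoff lies between the squares of two smooth windows, and the theorem applies to both. By the bounds (\ref{gb}) below, $f$ is at most a constant times $(1+q^2)^{-2}$, and $\hat g_t(k)=4\pi\xi(t)/k^2+O(k^{-3})$. Letting the two windows approach each other gives
\begin{equation}
\mathcal C_q(t)=16\pi^2|\xi(t)|^2\,\mathcal G+N\Lambda^3t\,\big[O(1/q)+o(1)\big].
\label{contact}
\end{equation}
Here $o(1)\to0$ as $\Lambda^2t\to0$ at fixed $q$, uniformly in $N$, in $a$ and in the state.

For the homogeneous gas at unitarity the leading term is, in ordinary units,
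\begin{equation}
\mathcal C(t)/V=64\pi\,\bar n_\uparrow\bar n_\downarrow\,\hbar t/m
\end{equation}
at every temperature. This proves, in the scaling window, the linear growth predicted in Refs.~\cite{Sykes,Qi,Cui,Sharell}. As a check, inserting the thermal Bose value $\mathcal G/V=2z^2/\lambda^6$, with fugacity $z$ and thermal wavelength $\lambda$, reproduces the virial slope $64z^2T/\lambda^4$ of Ref.~\cite{Cui}. Equation~(\ref{contact}) takes $t\to0$ before $q\to\infty$. We have not proved it in the opposite order.

\section{Conclusion}

We have proved that a quenched zero-range Fermi gas shows dynamic scaling at any density and temperature, in the thermodynamic limit. The initial state need not be scale invariant. Its smoothness, together with the stability of the Hamiltonian, reduces the early dynamics to that of isolated pairs.

The theorem concerns the occupation of momentum windows, not pointwise values. We do not expect the exponent $1/20$ in Eq.~(\ref{thermo}) to be optimal, and the bound is too weak to serve as an error bar for present experiments. The proof does not cover the unitary Bose gas, for which the stability bound fails.

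\section*{Appendix: Proof of the theorem}

We choose units with $\Lambda=1$, so that $t\le1$ and $1/a\le1$, and we take $\sigma={\uparrow}$. Put
\begin{equation}
\ell=t^{1/5},\qquad \varepsilon=\sqrt t/\ell=t^{3/10},\qquad K=\phi(\sqrt t\,{\bf p})\,|{\uparrow}\rangle\langle{\uparrow}| .
\end{equation}
The letter $C$ denotes constants that depend only on $\phi$, and $B({\bf c},r)$ is the ball of radius $r$ about ${\bf c}$.

All observables below conserve the particle number $\hat N$. We may thus replace the initial state by a mixture of vectors with definite $\hat N$, and we write $\Psi_s$ for their weighted direct sum at time $s$. Dynamical estimates are derived for one component and summed with the Cauchy--Schwarz inequality.

\medskip
\textit{Step 1. The energy form.} We represent the interaction by a weight, an idea that goes back to Ref.~\cite{AHS}. Let $\omega(r)>0$ be smooth for $r>0$, equal to $e^{-r/a}/r$ near zero and equal to one for $r\ge r_0$. Let $w=\prod\omega(r_{ij})$, where the product runs over pairs of opposite spin.

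Let $\mathcal D$ consist of the antisymmetric functions $\Psi=wu$ such that $u$ is Lipschitz, has compact support, and vanishes near all points where three atoms meet. Take $r_0$ so small that, on this support, no atom has two others within $r_0$. Define
\begin{equation}
Q(\Psi)=\int\Big[\tfrac12w^2|\nabla u|^2-\sum_{\uparrow\downarrow\ {\rm pairs}}\frac{\Delta\omega}{\omega}(r_{ij})\,|\Psi|^2\Big],
\label{Q}
\end{equation}
with $\Delta\omega$ evaluated at $r>0$. Two choices of $\omega$ agree near zero, and an integration by parts shows that they give the same $Q$. The associated sesquilinear form is antilinear in its first argument.

Let $\mathcal D_0\subset\mathcal D$ be the subspace in which $u$ is smooth, is independent of ${\bf r}_{ij}$ near each opposite-spin collision $r_{ij}=0$, and vanishes near simultaneous collisions. Its elements obey the Bethe--Peierls condition. They satisfy $Q(\Psi)=\langle\Psi,-\frac12\Delta\Psi\rangle$, with the Laplacian taken away from collisions.

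The space $\mathcal D_0$ is dense in $\mathcal D$ for the squared norm $\int w^2(|\nabla u|^2+|u|^2)$, which controls $Q$. Indeed, near a collision of two disjoint pairs the measure $w^2d^3r\,d^3r'$ is comparable to $dr\,dr'$ times angles. A logarithmic cutoff therefore removes such points at vanishing cost. Freezing the dependence on ${\bf r}_{ij}$ for $r_{ij}<\delta$ then costs $O(\delta)$, and mollification completes the approximation.

On $\mathcal D_0$ the form $Q$ equals the Skornyakov--Ter-Martirosyan form. Goto's theorem (Theorem~1.1 and Remark~1.3 of Ref.~\cite{Goto}) bounds that form for all $N_\uparrow,N_\downarrow$. In our units it is nonnegative for $1/a\le0$, and at least $-2N_\uparrow N_\downarrow/[(N_\uparrow+N_\downarrow)a^2]$ for $a>0$.

We define $\hat H$ as the Friedrichs extension of $-\frac12\Delta$ on $\mathcal D_0$. Then $\mathcal D$ is a form core, and
\begin{equation}
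Q_+\equiv Q+2\hat N\ge\hat N .
\label{stab}
\end{equation}
This is the same extension as in Ref.~\cite{Goto}. The form used there is continuous in the $H^1$ norm of the regular part and the $H^{1/2}$ norm of the charges, and in both spaces smooth functions vanishing near planes of codimension three are dense. By the same density, $Q$ equals the kinetic energy on $H^1$. Condition (\ref{reg}) and energy conservation thus give $Q_+(\Psi_s)=Q_+(\Psi_0)\le CN$.

Three properties follow from Eq.~(\ref{Q}). The first two do not use antisymmetry.

(a) If groups of atoms stay a positive distance apart on the support of $\Psi$, then $Q_+$ is the sum of the forms of the groups. To see this, take $r_0$ smaller than that distance.

(b) Given finitely many real Lipschitz functions $\vartheta_c$, put $\Xi_S=\prod_{c\in S}\sin\vartheta_c\prod_{c\notin S}\cos\vartheta_c$ for each set $S$ of indices. Then $\sum_S\Xi_S^2=1$, and we have the IMS localization formula~\cite{CFKS}
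\begin{equation}
\sum_SQ_+(\Xi_S\Psi)=Q_+(\Psi)+\tfrac12\sum_c\big\||\nabla\vartheta_c|\Psi\big\|^2 .
\label{IMS}
\end{equation}
In particular, bounded symmetric Lipschitz functions act continuously on the form domain.

(c) For a real function $F$ of this kind, let $J_F(\Psi)=2\,{\rm Im}\,Q(F\Psi,\Psi)=\int\nabla F\cdot{\rm Im}(\Psi^*\nabla\Psi)$. For all real $\kappa$,
\[
0\le Q_+(e^{i\kappa F}\Psi)=Q_+(\Psi)+\kappa J_F(\Psi)+\tfrac12\kappa^2\big\||\nabla F|\Psi\big\|^2 .
\]
Taking the discriminant, as in Banica's argument for the nonlinear Schr\"odinger equation~\cite{Banica}, gives
\begin{equation}
J_F(\Psi)^2\le2\,Q_+(\Psi)\,\big\||\nabla F|\Psi\big\|^2 .
\label{current}
\end{equation}
This inequality, like the form inequalities below, is derived on $\mathcal D$ and extends to the form domain by continuity.

\medskip
\textit{Step 2. Few atoms are crowded.} Let $M_j(r)$ count the atoms that have at least $j-1$ others within the distance $r$. We claim that for $\ell\le r\le100\ell$ and $0\le s\le t$,
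\begin{equation}
\langle M_2(r)\rangle_s\le CN\ell^3,\qquad \langle M_3(r)\rangle_s\le CN\ell^8=CNt^{8/5}.
\label{crowd}
\end{equation}
Condition (\ref{reg}) gives $\langle M_2(2r)\rangle_0\le CNr^3$. Any three atoms include two of equal spin, and
\[
\hat\psi_\sigma({\bf x})\hat\psi_\sigma({\bf x}+{\bf y})=\int_0^1du\,\hat\psi_\sigma({\bf x})\,{\bf y}\cdot\nabla\hat\psi_\sigma({\bf x}+u{\bf y}).
\]
Hence condition (\ref{reg}) also gives $\langle M_3(2r)\rangle_0\le CNr^8$.

For $j=2,3$, let $\delta_i$ be the distance from atom $i$ to its $(j-1)$th nearest neighbor. Let $F_i$ equal one for $\delta_i\le r$ and zero for $\delta_i\ge2r$, with linear interpolation. Then $F=\sum_iF_i^2$ satisfies $M_j(r)\le F\le M_j(2r)$.

Almost everywhere, $|\nabla F_i|^2\le2/r^2$, and $\nabla_lF_i\ne0$ requires $\delta_i\ge r$ and $|{\bf x}_i-{\bf x}_l|\le2r$. An open ball of diameter $r$ contains at most two atoms with $\delta_i\ge r$. For each $l$, therefore, at most $C$ indices $i$ contribute, and $|\nabla F|^2\le CF/r^2$.

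Since $d\langle F\rangle_s/ds=J_F(\Psi_s)$, Eq.~(\ref{current}) yields
\[
\langle F\rangle_s^{1/2}\le\langle F\rangle_0^{1/2}+C\sqrt N\,t/r .
\]
As $t/\ell=\ell^4$, this proves Eq.~(\ref{crowd}).

\medskip
\textit{Step 3. Isolated atoms and pairs evolve as in vacuum.} Let $j=1$ and $b=\ell$, or $j=2$ and $b=6\ell$. Let $\tau_n(d)$ equal one for $d\le nb$ and zero for $d\ge(n+1)b$, with linear interpolation. Let $0\le\chi_{\bf c}\le1$ be a smooth cutoff of fixed shape, equal to one on $B({\bf c},b)$ and supported in $B({\bf c},2b)$.

We call atoms $1,\dots,j$ inner and denote the configuration of the others by $Z$. Define
\begin{equation}
W_{\bf c}\Psi=\binom{\hat N}{j}^{1/2}X_{\bf c}\,\eta_{\bf c}\,\Psi,\qquad
X_{\bf c}=\prod_{i\le j}\chi_{\bf c}({\bf x}_i),\qquad
\eta_{\bf c}=1-\tau_5\big({\rm dist}({\bf c},Z)\big).
\end{equation}
The distance to an absent atom is infinite. For a family of vectors, let $\av{\Phi_{\bf c}}^2=v^{-1}\int d^3c\,\|\Phi_{\bf c}\|^2$, where $v$ is the volume of a ball of radius $\ell/2$.

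Let $h$ be the Hamiltonian of the $j$ inner atoms alone. For $j=1$ take $T_{\bf c}=K$. For $j=2$ let $T_{\bf c}$ be the translates of any operator of norm at most $C$ acting on the inner atoms. We claim that
\begin{equation}
\Big|\av{T_{\bf c}W_{\bf c}\Psi_t}-\av{T_{\bf c}e^{-ith}W_{\bf c}\Psi_0}\Big|\le C\sqrt N\,t/\ell=C\sqrt N\,t^{4/5}.
\label{decouple}
\end{equation}

Let ${\bf c}$ run over a finite subset of a cubic lattice of spacing $20b$, and put
\[
A(s)=\sum_{\bf c}\|T_{\bf c}e^{-i(t-s)h}W_{\bf c}\Psi_s\|^2,\qquad
\mathcal E=Q_+(\Psi_s)+\ell^{-2}\langle M_2(14b)\rangle_s .
\]
By Step 2, $\mathcal E\le CN$. It suffices to show that
\begin{equation}
|\dot A|\le C\ell^{-1}\sqrt{\mathcal EA}.
\label{Adot}
\end{equation}
Indeed, Eq.~(\ref{decouple}) follows by integrating in $s$, exhausting the lattice, and averaging over its translations. For $j=2$ we may first replace $T_{\bf c}$ by $T_{\bf c}1(h\le E)$, and send $E\to\infty$ after the integration. In both cases the operator
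\[
L_{\bf c}=e^{i(t-s)h}T_{\bf c}^\dagger T_{\bf c}e^{-i(t-s)h}
\]
on the antisymmetric $j$-atom space then preserves the form domain of $h$ and is differentiable in $s$.

Define $\Phi_{\bf c}$ like $W_{\bf c}\Psi_s$, but with wider cutoffs. The inner cutoff equals one on $B({\bf c},2b)$ and is supported in $B({\bf c},3b)$, and $\tau_4$ replaces $\tau_5$. Then $W_{\bf c}\Psi_s=X_{\bf c}\eta_{\bf c}\Phi_{\bf c}$. Let $Q^{\rm in}$ and $Q^{\rm out}$ be the forms of the inner atoms and of the others. By (a) and (b), these maps and $W_{\bf c}^\dagger$ are continuous in the form norms, and
\[
Q(W_{\bf c}^\dagger\Upsilon,\Psi_s)=(Q^{\rm in}+Q^{\rm out})(X_{\bf c}\eta_{\bf c}\Upsilon,\Phi_{\bf c})
\]
for every $\Upsilon$ in the form domain of $Q^{\rm in}+Q^{\rm out}$.

An integration by parts also gives
\[
Q^{\rm in}(X_{\bf c}\psi',\psi)-Q^{\rm in}(\psi',X_{\bf c}\psi)=\langle\psi',D_{\bf c}\psi\rangle,\qquad
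D_{\bf c}=\nabla X_{\bf c}\cdot\nabla+\tfrac12\Delta X_{\bf c}.
\]
For $j=2$ we use ${\bf R}=({\bf x}_1+{\bf x}_2)/2$ and ${\bf r}={\bf x}_1-{\bf x}_2$. There is no boundary term at $r=0$, because $X_{\bf c}$ is even in ${\bf r}$ and so $|\nabla_{\bf r}X_{\bf c}|\le C\min(\ell^{-1},r\ell^{-2})$.

With $\Upsilon_{\bf c}=L_{\bf c}W_{\bf c}\Psi_s$, differentiation gives
$\dot A=2\,{\rm Im}\sum_{\bf c}[Q(W_{\bf c}^\dagger\Upsilon_{\bf c},\Psi_s)-Q^{\rm in}(\Upsilon_{\bf c},W_{\bf c}\Psi_s)]$.
The two identities turn this into
\begin{equation}
\dot A=\sum_{\bf c}\int dZ\,\nabla_Z\eta_{\bf c}^2\cdot{\rm Im}\langle\Phi_{\bf c},P_{\bf c}\nabla_Z\Phi_{\bf c}\rangle_{\rm in}
+2\,{\rm Im}\sum_{\bf c}\langle\Upsilon_{\bf c},\eta_{\bf c}D_{\bf c}\Phi_{\bf c}\rangle ,
\label{flux}
\end{equation}
where $P_{\bf c}=X_{\bf c}L_{\bf c}X_{\bf c}$ obeys $0\le P_{\bf c}\le C$. The first sum is the flux of the other atoms, and the second is that of the inner atoms.

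\textit{The first sum.} Let $d_n$ be the distance from ${\bf c}$ to the $n$th nearest of all the atoms. Apply (b) with the symmetric functions
\[
\vartheta_{\bf c}=\frac\pi2\,\tau_2(d_j)\,[1-\tau_4(d_{j+1})]\,\tau_6(d_2).
\]
Each depends only on the atoms in $B({\bf c},7b)$ and vanishes unless that ball contains at least two atoms. Thus $\sum_{\bf c}|\nabla\vartheta_{\bf c}|^2\le C\ell^{-2}M_2(14b)$.

On the support of $\Xi_S$, each ${\bf c}\in S$ has exactly $j$ atoms within $3b$ and no other atom closer than $4b$. After relabelling, $\Xi_S\Psi_s$ is therefore a vector $\Psi_S$ in a tensor product. There is one $j$-atom factor for each ${\bf c}\in S$, and one antisymmetric factor for the rest. Properties (a) and (b) give
\begin{equation}
\sum_S\Big[\sum_{{\bf c}\in S}Q_+^{\bf c}(\Psi_S)+Q_+^{\rm rest}(\Psi_S)\Big]\le C\mathcal E ,
\label{local}
\end{equation}
and every term is nonnegative by Eq.~(\ref{stab}).

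Suppose that the inner atoms lie in $B({\bf c},2b)$ and that $\eta_{\bf c}\ne0$. Then no $\Xi_S$ depends on the inner positions, so $\Xi_S$ commutes with $P_{\bf c}$ and $D_{\bf c}$ there. If in addition $j=2$ or $\nabla\eta_{\bf c}\neq0$, then $\vartheta_{\bf c}=\pi/2$, and only sets $S$ containing ${\bf c}$ contribute.

Now insert $\sum_S\Xi_S^2=1$ in the first sum of Eq.~(\ref{flux}). The terms containing $\nabla\Xi_S$ are real and drop out of the imaginary part. The sum becomes
\[
\sum_SJ^{\rm rest}_{F_S}(\Psi_S),\qquad F_S=\sum_{{\bf c}\in S}P_{\bf c}\,\eta_{\bf c}^2 .
\]
The operators $P_{\bf c}$ act on different tensor factors, while the $\eta_{\bf c}$ depend only on the rest. In the joint spectral representation of the $P_{\bf c}$, therefore, $F_S$ is an ordinary symmetric function of the remaining atoms. Equation~(\ref{current}) applies to it.

The gradients of different $\eta_{\bf c}$ act on different atoms, so $|\nabla F_S|^2\le C\ell^{-2}F_S$. The commutation noted above also gives $\sum_S\langle\Psi_S,F_S\Psi_S\rangle\le A$. By Eqs.~(\ref{current}) and (\ref{local}) and the Cauchy--Schwarz inequality, the first sum is at most $C\ell^{-1}\sqrt{\mathcal EA}$ in modulus.

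\textit{The second sum.} By the Cauchy--Schwarz inequality we need only
\begin{equation}
\sum_{\bf c}\|L_{\bf c}^{1/2}\eta_{\bf c}D_{\bf c}\Phi_{\bf c}\|^2\le C\ell^{-2}\mathcal E .
\label{second}
\end{equation}

Let $j=2$. For opposite spins, and with $U=r\psi$, Eq.~(\ref{Q}) reads
\[
Q^{\rm in}(\psi)=\tfrac14\|\nabla_{\bf R}\psi\|^2+\|r^{-1}\nabla_{\bf r}U\|^2-\frac{4\pi}{a}\|U|_{r=0}\|^2 .
\]
Integration along rays gives $4\pi\|U|_{r=0}\|^2\le\frac12\|r^{-1}\nabla_{\bf r}U\|^2+2\|\psi\|^2$. Since $1/a\le1$, both gradient terms are bounded by $2Q_+^{\rm in}(\psi)$. We now use $\nabla_{\bf r}\psi=(\nabla_{\bf r}U-\hat{\bf r}\psi)/r$ and the bound on $\nabla_{\bf r}X_{\bf c}$ to obtain
\[
\|D_{\bf c}\psi\|^2\le C\ell^{-2}Q_+^{\rm in}(\psi)+C\ell^{-4}\|\psi\|^2 .
\]
For equal spins this is immediate. Finally,
\[
\|\eta_{\bf c}D_{\bf c}\Phi_{\bf c}\|^2=\sum_{S\ni{\bf c}}\|\eta_{\bf c}D_{\bf c}\Psi_S\|^2,\qquad
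\sum_S|S|\,\|\Psi_S\|^2\le\langle M_2(14b)\rangle_s .
\]
Together with Eq.~(\ref{local}), these prove Eq.~(\ref{second}).

Let $j=1$, so that $L_{\bf c}=K^2$. For the term $\Delta\chi_{\bf c}$ in $D_{\bf c}$ we use $\|K\psi\|\le C\sqrt t\,\|\nabla\psi\|$ and $\sqrt t\le\ell^2$. This gives
\[
\|KD_{\bf c}\psi\|^2\le C\ell^{-2}\int_{B({\bf c},2b)}\big(|\nabla\psi|^2+|\psi|^2\big).
\]
Where $\eta_{\bf c}\ne0$, an inner atom in this ball is at least $3b$ from all others. Let $\delta_i$ now be the nearest-neighbor distance of atom $i$. It remains to show that
\begin{equation}
\sum_i\|1(\delta_i>2b)\nabla_i\Psi_s\|^2\le C\mathcal E .
\label{isolated}
\end{equation}

Apply (b) again, this time with $\vartheta_i=\frac\pi2[1-\tau_1(\delta_i)]$ and with $S$ a set of atoms. Here $\sum_i|\nabla\vartheta_i|^2\le C\ell^{-2}M_2(2b)$. On the support of $\Xi_S$, the atoms in $S$ are at least $b$ from all others and do not interact. The function $\Xi_S\Psi_s$ is antisymmetric in the remaining atoms, so their form $Q_+$ is nonnegative. Hence
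\[
\sum_S\sum_{i\in S}\|\nabla_i(\Xi_S\Psi_s)\|^2\le C\mathcal E .
\]
Where $\delta_i>2b$ we have $\nabla_i\Xi_S=0$ and $\sum_{S\ni i}\Xi_S^2=1$. This proves Eq.~(\ref{isolated}), and with it Eqs.~(\ref{second}), (\ref{Adot}) and (\ref{decouple}).

\medskip
\textit{Step 4. The evolution of one pair.} The integral representation of the error function gives
\[
\dot\xi(s)=\frac{\Omega(\sqrt s/a)}{\sqrt s},\qquad
\Omega(x)=2\sqrt{\frac i\pi}\int_0^\infty u\,e^{-u^2+2\sqrt i\,xu}\,du .
\]
Both $\Omega(x)$ and $x\Omega'(x)$ are bounded for $x\le1$. Hence $|\xi^{(n)}(s)|\le Cs^{1/2-n}$ for $n=0,1,2$ and $s\le1$, uniformly in $a$.

If $|m(s)|\le s^{-1/2}$ and $|\dot m(s)|\le s^{-3/2}$, then $|\int_0^te^{ik^2s}m\,ds|\le C/k$. To see this, split the integral at $s=k^{-2}$ and integrate the upper part by parts. For $tk^2\ge1$ we integrate by parts once in Eq.~(\ref{g}) and in its $k$ derivative, and apply this bound to $\dot\xi$ and to $t^{-1}\partial_s[(t-s)\xi]$. For $tk^2\le1$ we estimate the integrals directly. The result is
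\begin{equation}
\Big|\hat g_t-\frac{4\pi\xi(t)}{k^2}\Big|\le\frac{C}{k^3},\qquad
|\hat g_t|\le\frac{Ct^{3/2}}{1+tk^2},\qquad
|\nabla_{\bf k}\hat g_t|\le\frac{Ct^2}{1+tk^2}.
\label{gb}
\end{equation}
Let $G({\bf r})$ have the Fourier transform $\phi(\sqrt t\,{\bf k})\hat g_t(k)$. By Plancherel's theorem,
\begin{equation}
\|g_t\|+\|G\|\le Ct^{3/4},\qquad \|1(r>\ell)G\|\le\ell^{-1}\|rG\|\le Ct^{5/4}/\ell .
\label{Gb}
\end{equation}

For opposite spins $h=-\frac14\Delta_{\bf R}+h_{\rm rel}$. The resolvent of the point interaction is~\cite{AGHH}
\[
(h_{\rm rel}+\kappa^2)^{-1}\psi=\psi_\kappa+\frac{\psi_\kappa(0)}{\kappa-1/a}\,\frac{e^{-\kappa r}}{r},\qquad
\psi_\kappa=(-\Delta_{\bf r}+\kappa^2)^{-1}\psi,\qquad {\rm Re}\,\kappa>0 .
\]
With $\kappa^2=-ip$, the Laplace transform of $g_t$ at $p$ is $e^{-\kappa r}/[r\,p\,(\kappa-1/a)]$. Comparing Laplace transforms, we find for $\psi\in H^4$
\begin{equation}
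e^{-ith}\psi=e^{it(\Delta_1+\Delta_2)/2}\psi+e^{it\Delta_{\bf R}/4}\Big[y_0\,g_t+\int_0^t\dot y_s\,g_{t-s}\,ds\Big],
\qquad y_s({\bf R})=(e^{is\Delta_{\bf r}}\psi)({\bf R},0).
\label{pair}
\end{equation}
Here $\psi$ may also depend on $Z$.

Let $\|\psi\|_*^2=\sum_{|\mu|\le4}\ell^{2|\mu|}\|\partial^\mu\psi\|^2$, with derivatives in the inner coordinates. The Sobolev inequality in ${\bf r}$ gives
\[
\|y_0\|+\ell\|\nabla y_0\|+\ell^2\|\Delta y_0\|+\ell^2\|\dot y_s\|\le C\ell^{-3/2}\|\psi\|_* .
\]
Let $K_1$ be $K$ acting on atom $1$, which has spin up. We apply it to Eq.~(\ref{pair}) and make three approximations.
\begin{itemize}
\item Dropping the free term costs $C\varepsilon^4\|\psi\|_*$, because $|\phi({\bf q})|\le Cq^4$.
\item Dropping the time integral and the factor $e^{it\Delta_{\bf R}/4}$ costs $C\varepsilon^{7/2}\|\psi\|_*$.
\item Replacing ${\bf p}_1=-i\nabla_{\bf r}-\frac i2\nabla_{\bf R}$ by $-i\nabla_{\bf r}$, and then restricting $G$ to $r\le\ell$, costs $C\varepsilon^{5/2}\|\psi\|_*$. This uses the Lipschitz continuity of $\phi$ and Eq.~(\ref{Gb}).
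\end{itemize}
Since $\varepsilon^{5/2}=t^{3/4}$, we obtain
\begin{equation}
\big\|K_1e^{-ith}\psi-y_0({\bf R})\,1(r\le\ell)\,G({\bf r})\big\|\le Ct^{3/4}\|\psi\|_* .
\label{two}
\end{equation}
For one atom, or for two atoms of equal spin, only the free term is present. In those cases $\|K_1e^{-ith}\psi\|\le Ct^{6/5}\|\psi\|_*$.

We write $W^{(j)}_{\bf c}$ to display the value of $j$. Condition (\ref{reg}) implies
\begin{equation}
v^{-1}\int d^3c\,\|W^{(j)}_{\bf c}\Psi_0\|_*^2\le CN\ell^{3(j-1)} .
\label{init}
\end{equation}

\medskip
\textit{Step 5. The momentum distribution.} The first bracket in Eq.~(\ref{main}) equals $\|\hat N^{1/2}K_1\Psi_t\|^2$. The kernel of $K$ is a multiple of a delta function plus a Schwartz function of width $\sqrt t$. Restricting it to distances below $\ell/2$ gives an operator $K'$ with $\|K-K'\|\le C\varepsilon^4=Ct^{6/5}$. We may therefore replace $K$ by $K'$, and back, whenever needed.

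Let $I_{\bf c}$ be the indicator function of ${\bf x}_1\in B({\bf c},\ell/2)$. Then
\begin{equation}
\|\hat N^{1/2}K'_1\Psi_t\|^2=\av{\hat N^{1/2}I_{\bf c}K'_1\Psi_t}^2 ,
\label{split}
\end{equation}
and $I_{\bf c}K_1'$ involves $\Psi_t$ only at ${\bf x}_1\in B({\bf c},\ell)$. Let $e_1\le e_2$ be the distances from ${\bf c}$ to the two nearest atoms other than atom $1$. They commute with $I_{\bf c}K'_1$, so Eq.~(\ref{split}) splits into three nonnegative parts.
\begin{enumerate}
\item[(i)] The part with $e_1>6\ell$ is at most $\av{K'W^{(1)}_{\bf c}\Psi_t}^2$. By Eq.~(\ref{decouple}), the free estimate of Step 4 and Eq.~(\ref{init}), this is at most $CNt^{8/5}$.
\item[(ii)] The part with $e_1\le6\ell$ and $e_2\le36\ell$ is at most $C\langle M_3(37\ell)\rangle_t\le CNt^{8/5}$.
\item[(iii)] The part with $e_1\le6\ell$ and $e_2>36\ell$ is the main term.
\end{enumerate}

Choose $T_{\bf c}=\sqrt2\,I_{\bf c}\,1(|{\bf x}_2-{\bf c}|\le6\ell)\,K'_1$ and $b=6\ell$. By antisymmetry, $\av{T_{\bf c}W^{(2)}_{\bf c}\Psi_t}^2$ is the right side of Eq.~(\ref{split}) with the weight $1(e_1\le6\ell)[1-\tau_5(e_2)]^2$ inserted. It thus lies between part (iii) and the sum of parts (ii) and (iii). Equation~(\ref{decouple}) now gives
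\begin{equation}
\|\hat N^{1/2}K_1\Psi_t\|=\av{T_{\bf c}e^{-ith}W^{(2)}_{\bf c}\Psi_0}+O(\sqrt N\,t^{4/5}).
\label{reduced}
\end{equation}

Let $Y({\bf R})=\hat\psi_\downarrow({\bf R})\hat\psi_\uparrow({\bf R})\Psi_0$, so that $\int d^3R\,\|Y\|^2=\mathcal G$. At $r=0$, the $\uparrow\downarrow$ component of $\sqrt2\,W^{(2)}_{\bf c}\Psi_0$ equals $\chi_{\bf c}^2({\bf R})\,\eta_{\bf c}Y({\bf R})$. Where $I_{\bf c}=1$ and $r\le\ell$, both $\chi_{\bf c}({\bf R})$ and the cutoff on ${\bf x}_2$ equal one. By Eqs.~(\ref{two}) and (\ref{init}), the norm on the right of Eq.~(\ref{reduced}) is therefore
\[
\av{I_{\bf c}\,1(r\le\ell)\,G({\bf r})\,\eta_{\bf c}Y({\bf R})}+O(\sqrt N\,t^{3/4}\ell^{3/2}).
\]

In this expression $(1-\eta_{\bf c})^2$ is at most the number of other atoms within $37\ell$ of ${\bf R}$. By condition (\ref{reg}) with $j=3$, replacing $\eta_{\bf c}$ by one costs another $O(\sqrt N\,t^{3/4}\ell^{3/2})$. The integral over ${\bf c}$ then cancels the factor $v^{-1}$ and leaves $\sqrt{\mathcal G}\,\|1(r\le\ell)G\|$. By Eq.~(\ref{Gb}), removing the last cutoff costs $O(\sqrt N\,t^{5/4}/\ell)$. Each of these errors is $O(\sqrt N\,t^{21/20})$. We conclude that
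\[
\|\hat N^{1/2}K_1\Psi_t\|=\sqrt{\mathcal G}\,\|G\|+O(\sqrt N\,t^{4/5}),\qquad
\|G\|^2=t^{3/2}\int\frac{d^3q}{(2\pi)^3}\,\phi^2({\bf q})\,f\Big(q,\frac{\sqrt t}{a}\Big),
\]
which is Eq.~(\ref{main}). $\square$

\end{document}
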